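# Transferring Rule Formats to Nominal Process Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aceto, Fábregas, García-Pérez, Ingólfsdóttir and Ortega-Mallén proposed to develop, for process calculi with names and scope opening, counterparts of the rule formats of ordinary structural operational semantics. We show that congruence formats need not be rebuilt one at a time. Every name-preserving nominal specification whose rules respect the scopes of new names translates, rule by rule, into an ordinary specification with the same shape and the same behaviour. Hence, for any behavioural preorder and any format satisfying a syntactic closure condition, the format guarantees precongruence for nominal specifications if and only if it does so for ordinary ones. This yields nominal formats for bisimilarity, nested and ready simulation, trace and decorated trace semantics, and five weak bisimilarities. We also compare the testing power of nominal and ordinary contexts, and derive a modal decomposition theorem for the logic of Parrow et al.

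## 1. Introduction

This paper makes the congruence theory of structural operational semantics (SOS) available to calculi with names and binders, such as the π-calculus [SW01]. For calculi without binders, that theory offers a rule format for nearly every behavioural semantics in use [AFV01]. For calculi with scope opening, the formats known to us concern variants of strong open bisimilarity [ZMP06, FS09].

Aceto et al. [AFGIO19] introduced a framework for specifying the nominal transition systems (NTSs) of Parrow et al. [PBEGW21]. They proposed to use it to obtain nominal counterparts of the classical formats. In particular, they asked for a congruence format for bisimilarity and for a compositional proof system for the modal logic of NTSs.

We address the congruence part of this programme with a single *transfer theorem* (Thm. 6.3). It applies to an arbitrary behavioural preorder, and to any format that is *stable*, meaning that it tolerates the insertion of relabelling operators. It says that such a format is a precongruence format for nominal specifications exactly when it is one for ordinary specifications. The classical results are used as black boxes, and Corollary 6.4 lists the formats obtained in this way.

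The obstacle is that nominal rules test whether an atom is fresh in a process, and freshness is not a behavioural property. De Bruijn indices replace such tests by shifts, but a shift is not determined by the usual transitions either. The shifted process may input the name that has just been created, and the original process has no index for that name. We solve this by letting a label declare *any* of its atoms to be new, whether or not it binds them (Section 4). Every injective renaming then becomes an ordinary relabelling operator. Under three conditions on the scopes of new names (Section 3), each nominal rule becomes a family of ordinary rules of the same shape (Thm. 5.5). Lookahead and negative premisses are allowed.

Section 6 proves the transfer theorem and extends it to input prefixes (Thm. 6.6). It also shows that, for formats such as GSOS and tyft, nominal and ordinary contexts have the same testing power (Thm. 6.5). Section 7 gives the compositional proof system, and Section 8 applies the results to the π-calculus. Section 9 discusses related work and the limits of our results. Two proofs are deferred to the appendix.

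## 2. Preliminaries

### Nominal Sets

We use the terminology of [Pit13], with atoms $\mathbb A=\{0,1,2,\dots\}$. We write $\pi\cdot s$ for the action of a finite permutation, $\mathrm{supp}(s)$ for the support, and $\#$ for freshness. For a list $\vec b$ of distinct atoms, $[\vec b]s$ is the iterated atom abstraction. Its support is $\mathrm{supp}(s)\setminus\vec b$, and $[\vec b]s=[\vec b]s'$ implies $s=s'$. Lists are also used as sets, and $\underline k$ is the list $0,\dots,k-1$.

### Numberings

A *numbering* is an injective partial function $h:\mathbb A\rightharpoonup\mathbb A$. It is *full* if its image is $\mathbb A$. If $\mathrm{supp}(s)\subseteq\mathrm{dom}(h)$, we let $h\cdot s=\pi\cdot s$ for any finite permutation $\pi$ that agrees with $h$ on $\mathrm{supp}(s)$. This action respects composition, commutes with equivariant functions, and preserves and reflects equivariant relations.

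The *shift* $\uparrow^k$ maps $a$ to $a+k$. For distinct atoms $\vec c=c_0,\dots,c_{k-1}$, the numbering $\vec c\triangleright h$ maps $c_i$ to $i$, and maps every other $a\in\mathrm{dom}(h)$ to $h(a)+k$. It is full if $h$ is full and $\vec c$ is disjoint from $\mathrm{dom}(h)$.

**Lemma 2.1.** *Let $\mathrm{ab}_k(s)=(\uparrow^k)^{-1}\cdot[\underline k]s$. The map $\mathrm{ab}_k$ is injective. If $\vec c$ has length $k$ and $\mathrm{supp}([\vec c]s)\subseteq\mathrm{dom}(h)$, then*
$$h\cdot[\vec c]s=\mathrm{ab}_k((\vec c\triangleright h)\cdot s).$$

*Proof.* The support of $[\underline k]s$ lies in the image of $\uparrow^k$, so $\mathrm{ab}_k$ is defined. It is injective because $s\mapsto[\underline k]s$ is. The numberings $\uparrow^k\circ\, h$ and $\vec c\triangleright h$ agree on $\mathrm{supp}([\vec c]s)$. Hence $\uparrow^k\cdot\, h\cdot[\vec c]s=[\underline k]((\vec c\triangleright h)\cdot s)$. ∎

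### Nominal Transition Systems

Actions $\ell$ form a nominal set, with an equivariant function giving their *binding names* $\mathrm{bn}(\ell)\subseteq\mathrm{supp}(\ell)$. There is a silent action $\tau$ with empty support.

An NTS is an equivariant transition relation that is closed under alpha-conversion of binding names. It is determined by those of its transitions whose binding names are fresh in the source. Conversely, every equivariant set of such transitions arises from an NTS. We present NTSs in this way and, like [AFGIO19], we omit state predicates.

**Definition 2.2** (Regular relation). A transition relation on a nominal set is *regular* if it is equivariant and each transition $p\xrightarrow{\ell}p'$ satisfies
$$\mathrm{bn}(\ell)\,\#\,p\qquad\text{and}\qquad\mathrm{supp}(p')\subseteq\mathrm{supp}(p)\cup\mathrm{supp}(\ell).$$

The second condition is *name preservation*. From now on, an NTS means a regular relation.

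*Bisimilarity* $\sim$ is the largest symmetric relation such that, if $p\sim q$, $p\xrightarrow{\ell}p'$ and $\mathrm{bn}(\ell)\#q$, then $q\xrightarrow{\ell}q'$ for some $q'\sim p'$. It is equivariant.

The *formulas* of [PBEGW21] are built from finitely supported conjunctions, negation, and modalities $\langle\ell\rangle A$, in which $\mathrm{bn}(\ell)$ is bound. We have $p\models\langle\ell\rangle A$ if, after choosing $\mathrm{bn}(\ell)$ fresh in $p$, some $\ell$-successor of $p$ satisfies $A$.

**Theorem 2.3** ([PBEGW21]). *Two states are bisimilar iff they satisfy the same formulas. Every finitely supported set of states that is closed under $\sim$ is defined by a formula.*

## 3. Specifications of NTSs

**Definition 3.1** (Terms). A *signature* is a nominal set of *operators*, each with an arity $(k_1,\dots,k_n)$ that depends only on its orbit. *Raw terms* are given by
$$t::=x\mid f([\vec b_1]t_1,\dots,[\vec b_n]t_n),$$
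where $x$ is a variable and $\vec b_m$ is a list of $k_m$ distinct atoms. *Nominal terms* are the ground terms with the brackets read as atom abstractions. A substitution $\sigma$ maps variables to nominal terms, and $\sigma(t)$ may capture atoms.

Atom arguments are part of the operator, as in $\mathit{out}_{a,b}(x)$. We assume an unlimited supply of variables.

**Definition 3.2** (Rule). A *rule* has the form
$$B\ \vdash\ \frac{\{t_i\xrightarrow{\ell_i}y_i\}_{i\in I}\qquad\{t_j\overset{\ell_j}{\nrightarrow}\}_{j\in J}}{s\xrightarrow{\ell}t},\qquad s=f([\vec b_1]x_1,\dots,[\vec b_n]x_n).\tag{1}$$
Here $B$ is a finite set of *new* atoms, and the premisses are possibly infinite families indexed by disjoint sets. The $x_m$ and $y_i$ are distinct, and no other variables occur. The relation "$y_{i'}$ occurs in $t_i$" on $I$ is well-founded.

In the terms of [AFGIO19], $B$ is the freshness environment which asserts that each $b\in B$ is fresh in the source $s$.

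For a set $S$ of atoms, the *scope* of a term of the rule bounds the atoms that the term may contain when the source contains only atoms of $S$:
$$\mathrm{sc}_S(x_m)=S\cup\vec b_m,\qquad \mathrm{sc}_S(y_i)=\mathrm{sc}_S(t_i)\cup\mathrm{supp}(\ell_i),$$
$$\mathrm{sc}_S(f'([\vec c_1]s_1,\dots,[\vec c_r]s_r))=S\cup\mathrm{supp}(f')\cup\bigcup_m(\mathrm{sc}_S(s_m)\setminus\vec c_m).$$
The scope is monotone in $S$.

**Definition 3.3** (Scoped rule). Let $O=\mathbb A\setminus B$. Rule (1) is *scoped* if:

- **(S1)** $\mathrm{supp}(f)\subseteq O$, and $\vec b_m\subseteq B$ for all $m$;
- **(S2)** $\mathrm{bn}(\ell_i)\cap\mathrm{sc}_O(t_i)=\emptyset$ for all $i\in I\cup J$;
- **(S3)** $\mathrm{bn}(\ell)\subseteq B$, and $\mathrm{supp}(\ell)\cup\mathrm{sc}_O(t)\subseteq O\cup\mathrm{bn}(\ell)$.

Thus binders are chosen new, and a new atom leaves the rule only as a binding name of the conclusion.

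**Definition 3.4** (Specification). A *specification* $\mathcal R$ is a set of scoped rules closed under permutations. For a transition relation $T$, let $\Gamma(T)$ be the least relation that contains $\sigma(s)\xrightarrow{\ell}\sigma(t)$ whenever a rule (1) of $\mathcal R$ and a substitution $\sigma$ satisfy:

- $B\,\#\,\sigma(s)$;
- each $\sigma(t_i)\xrightarrow{\ell_i}\sigma(y_i)$, for $i\in I$, is in $\Gamma(T)$;
- no $\sigma(t_j)$, for $j\in J$, has an $\ell_j$-transition in $T$.

We call $\mathcal R$ *name-preserving* if $\Gamma(\emptyset)$ is. Let $K$ be the least fixed point of $\Gamma\circ\Gamma$, reached by transfinite iteration from $\emptyset$. We call $\mathcal R$ *complete* if $\Gamma(K)=K$, and then $\mathcal R$ *induces* $K$.

This is the standard treatment of negative premisses [BG96, Gla04], and specifications without them are complete. If $\mathcal R$ is name-preserving and $T$ is equivariant, then $\Gamma(T)$ is regular, since it is equivariant and contained in $\Gamma(\emptyset)$. So a complete, name-preserving specification induces an NTS.

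A specification is *ordinary* if its operators and actions have empty support, nothing is bound, and every $B$ is empty. Ordinary specifications are the classical transition system specifications in pure ntyft format.

**Remark 3.5.** Some condition like (S3) is needed. The axiom $\{b\}\vdash f(x)\xrightarrow{\bar ab}\mathit{null}$ violates it. This axiom tests whether $b$ is fresh in its argument, so it separates two inactive processes with different supports.

## 4. Nameless Transition Systems

We now associate an ordinary labelled transition system (LTS) with every NTS.

**Definition 4.1** (Nameless system). A *nameless label* is a pair $(k,\ell)$ with $\mathrm{bn}(\ell)\subseteq\underline k\subseteq\mathrm{supp}(\ell)$. The *nameless system* $T^\flat$ of an NTS $T$ has the same states as $T$, and
$$p\xrightarrow{(k,\ell)}p'\ \text{ in }T^\flat\qquad\text{iff}\qquad \uparrow^k\cdot\, p\xrightarrow{\ell}p'\ \text{ in }T.$$
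We write $p^\flat$ for $p$ as a state of $T^\flat$. We identify $(0,\ell)$ with $\ell$ when $\mathrm{supp}(\ell)=\emptyset$.

A nameless transition first makes room for $k$ new atoms. For example, a process that inputs on channel $0$ has a label $(0,\mathit{in}(0,c))$ for every atom $c$. It also has the label $(1,\mathit{in}(1,0))$, which inputs a new atom.

Let $h$ be a full numbering and $\ell$ an action with $\mathrm{bn}(\ell)\cap\mathrm{dom}(h)=\emptyset$. Let $\vec c$ list $\mathrm{supp}(\ell)\setminus\mathrm{dom}(h)$ in increasing order, and put
$$h+\ell=\vec c\triangleright h,\qquad h*\ell=(|\vec c|,\ (h+\ell)\cdot\ell).$$
Then $h+\ell$ is a full numbering with domain $\mathrm{dom}(h)\cup\mathrm{supp}(\ell)$, and $h*\ell$ is a nameless label. We have $h+\tau=h$, and $h*\ell=\tau$ iff $\ell=\tau$.

**Lemma 4.2** (Steps). *Let $T$ be regular, let $h$ and $\ell$ be as above, and let $\mathrm{supp}(p)\subseteq\mathrm{dom}(h)$. Then $p'\mapsto(h+\ell)\cdot p'$ is a bijection from the $\ell$-successors of $p$ in $T$ to the $(h*\ell)$-successors of $h\cdot p$ in $T^\flat$.*

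*Proof.* Put $g=h+\ell$ and $k=|\vec c|$. Since $g\cdot p=\uparrow^k\cdot\, h\cdot p$, the $(h*\ell)$-successors of $h\cdot p$ are the $(g\cdot\ell)$-successors of $g\cdot p$ in $T$. By name preservation, $g$ acts on every $\ell$-successor of $p$. Since $g$ is full, $g^{-1}$ acts on every state. The claim follows by equivariance. ∎

Formulas translate into infinitary Hennessy–Milner logic over nameless labels. The translation $A\mapsto A^\flat$ commutes with conjunction and negation. If $\vec c$ lists $\mathrm{bn}(\ell)$ and $j=\vec c\triangleright\mathrm{id}$, then
$$(\langle\ell\rangle A)^\flat=\langle(|\vec c|,j\cdot\ell)\rangle\,(j\cdot A)^\flat .$$
The recursion is on the depth of the formula, which numberings preserve.

**Proposition 4.3.** *We have $p\models A$ iff $p^\flat\models A^\flat$. Moreover, $p\sim q$ iff $p^\flat$ and $q^\flat$ are bisimilar.*

*Proof.* The first claim is by induction on depth. In the modal case let $k=|\vec c|$. The numberings $\uparrow^k$ and $j$ agree on the support of $\langle\ell\rangle A$. Hence $p\models\langle\ell\rangle A$ iff $\uparrow^k\cdot\, p\models\langle j\cdot\ell\rangle(j\cdot A)$. The binding names $\underline k$ of the latter formula are fresh in $\uparrow^k\cdot\, p$, so the induction hypothesis applies.

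For the second claim, $\sim$ is closed under $\uparrow^k$, and $\underline k$ is fresh in every shifted state. So $\sim$ is a bisimulation on $T^\flat$. The converse follows from the first claim and Theorem 2.3. ∎

**Definition 4.4** (Semantics). A *semantics* is a preorder $\sqsubseteq$ on the states of LTSs that contains ordinary bisimilarity. For states of an NTS, $p\sqsubseteq q$ means $p^\flat\sqsubseteq q^\flat$.

This agrees with the usual way of adapting a semantics to names, which records the names seen so far [CS04]. The *indexed system* of an NTS has states $(N,p)$, where $N\supseteq\mathrm{supp}(p)$ is finite. It has a transition $(N,p)\xrightarrow{\ell}(N\cup\mathrm{supp}(\ell),p')$ whenever $p\xrightarrow{\ell}p'$ and $\mathrm{bn}(\ell)\cap N=\emptyset$.

To compare the two systems we need two notions. A *patience rule* for the $m$th argument of $f$ is a rule (1) with the single premiss $x_m\xrightarrow{\tau}y$ and the conclusion $s\xrightarrow{\tau}s[y/x_m]$. A *transducer* is a set of ordinary unary operators, each with its patience rule, whose other rules have the form
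$$\frac{x\xrightarrow{\lambda}y}{M(x)\xrightarrow{\mu}M'(y)}\qquad(\lambda,\mu\neq\tau).$$

**Proposition 4.5.** *Let $\sqsubseteq$ be a semantics preserved by transducers, and let $N\supseteq\mathrm{supp}(p,q)$ be finite. Then $p^\flat\sqsubseteq q^\flat$ iff $(N,p)\sqsubseteq(N,q)$.*

The proof is in Appendix A. Every semantics in Corollary 6.4 is preserved by transducers, because transducers belong to all the formats listed there.

## 5. Translation into Ordinary Specifications

Fix a name-preserving specification $\mathcal R$. We construct an ordinary specification $\mathcal R^\flat$ over the nameless labels.

### Terms

The operators of $\mathcal R^\flat$ are those of $\mathcal R$, now regarded as plain symbols, and a unary symbol $W_\iota$ for every injection $\iota:\mathbb A\to\mathbb A$. A ground term $u$ denotes a nominal term $|u|$:
$$|f(u_1,\dots,u_n)|=f(\mathrm{ab}_{k_1}|u_1|,\dots,\mathrm{ab}_{k_n}|u_n|),\qquad |W_\iota(u)|=\iota\cdot|u|.$$

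Suppose that each variable $z$ is assigned a full numbering $h_z$. We translate a raw term relative to a numbering $g$:
$$[\![z]\!]_g=W_{g\circ h_z^{-1}}(z),\qquad [\![f([\vec c_1]s_1,\dots,[\vec c_n]s_n)]\!]_g=(g\cdot f)([\![s_1]\!]_{\vec c_1\triangleright g},\dots,[\![s_n]\!]_{\vec c_n\triangleright g}).$$
The first clause requires $\mathrm{dom}(h_z)\subseteq\mathrm{dom}(g)$, and in it we omit $W$ if $g=h_z$. The second clause requires $\mathrm{supp}(f)\subseteq\mathrm{dom}(g)$.

A substitution $\sigma$ and an ordinary ground substitution $\varphi$ *agree on* $z$ if $\mathrm{supp}(\sigma(z))\subseteq\mathrm{dom}(h_z)$ and $|\varphi(z)|=h_z\cdot\sigma(z)$.

**Lemma 5.1.** *Suppose that $[\![t]\!]_g$ is defined and that $\sigma$ and $\varphi$ agree on the variables of $t$. Then $\mathrm{supp}(\sigma(t))\subseteq\mathrm{dom}(g)$ and $|\varphi([\![t]\!]_g)|=g\cdot\sigma(t)$.*

*Proof.* By induction on $t$. For a variable, $(g\circ h_z^{-1})\cdot h_z\cdot\sigma(z)=g\cdot\sigma(z)$. For an operator, the induction hypothesis gives $\mathrm{supp}(\sigma(s_m))\subseteq\mathrm{dom}(g)\cup\vec c_m$. Lemma 2.1 then gives $g\cdot[\vec c_m]\sigma(s_m)=\mathrm{ab}_{k_m}|\varphi([\![s_m]\!]_{\vec c_m\triangleright g})|$. ∎

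We write $t^\flat$ for $[\![t]\!]_{\mathrm{id}}$ when every $h_z$ is the identity. The lemma gives
$$|\varphi(t^\flat)|=\sigma(t)\qquad\text{whenever }\sigma(z)=|\varphi(z)|\text{ for all }z.\tag{2}$$
In particular, $|\cdot|$ is surjective.

### Rules

For every injection $\iota$ and nameless label $(k,\ell)$, let $h=(\uparrow^k\circ\,\iota)^{-1}$ and take the rule
$$\frac{x\xrightarrow{h*\ell}y}{W_\iota(x)\xrightarrow{(k,\ell)}W_{(h+\ell)^{-1}}(y)}.\tag{3}$$
For $\ell=\tau$ this is the patience rule, so the $W_\iota$ form a transducer. Lemma 4.2, applied to the state $\uparrow^k\cdot\,\iota\cdot p$, gives the following for every regular $T$.

> **(W)** In $T^\flat$, the $(k,\ell)$-successors of $\iota\cdot p$ are exactly the states $(h+\ell)^{-1}\cdot p'$, where $p'$ is an $(h*\ell)$-successor of $p$.

Now let $r$ be a rule (1) of $\mathcal R$. A full numbering $h$ with domain $S$ is *admissible* for $r$ if
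$$\mathrm{supp}(f)\subseteq S\subseteq O\qquad\text{and}\qquad O\setminus S\subseteq\mathrm{supp}(\ell).$$
The atoms of $O\setminus S$ are those that the nameless label will declare new although $\ell$ does not bind them.

By well-founded recursion, we define full numberings for the variables and the premisses of $r$:

- $h_{x_m}=\vec b_m\triangleright h$;
- $h_i=h_z$ if $t_i$ is a variable $z$, and otherwise $h_i$ is the increasing bijection $\mathrm{sc}_S(t_i)\to\mathbb A$;
- $h_{y_i}=h_i+\ell_i$.

The domain of $h_z$ is $\mathrm{sc}_S(z)$, and that of $h_i$ is $\mathrm{sc}_S(t_i)$. By (S1), $h_{x_m}$ is full. By (S2), $h_i+\ell_i$ and $h_i*\ell_i$ are defined. By (S3), $h+\ell$ is defined, and its domain $O\cup\mathrm{bn}(\ell)$ contains $\mathrm{sc}_S(t)$. Finally, $[\![t']\!]_g$ is defined whenever $\mathrm{sc}_S(t')\subseteq\mathrm{dom}(g)$, by induction on $t'$.

**Definition 5.2** (Translation). The specification $\mathcal R^\flat$ consists of the rules (3) and, for every $r\in\mathcal R$ and every $h$ admissible for $r$, the rule $r^h$:
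$$\frac{\{[\![t_i]\!]_{h_i}\xrightarrow{h_i*\ell_i}y_i\}_{i\in I}\qquad\{[\![t_j]\!]_{h_j}\overset{h_j*\ell_j}{\nrightarrow}\}_{j\in J}}{(h\cdot f)(x_1,\dots,x_n)\xrightarrow{h*\ell}[\![t]\!]_{h+\ell}}.$$

The source of $r^h$ equals $[\![s]\!]_h$.

**Example 5.3.** Consider the rule that lets the left component of a parallel composition perform $\ell=\bar 1(\nu 0)$, with $B=\{0\}$. For $h=(\uparrow^1)^{-1}$ it translates to
$$\frac{x_1\xrightarrow{(1,\ell)}y}{\mathit{par}(x_1,x_2)\xrightarrow{(1,\ell)}\mathit{par}(y,W_{\uparrow^1}(x_2))}.$$
The freshness assertion has become a shift of the passive component.

### Correctness

Let $U$ be a transition relation on the ground terms of $\mathcal R^\flat$, and let $T$ be a regular relation on nominal terms. We say that $U$ *matches* $T$ if:

- **(a)** $u\xrightarrow{\lambda}u'$ in $U$ implies $|u|\xrightarrow{\lambda}|u'|$ in $T^\flat$;
- **(b)** $|u|\xrightarrow{\lambda}p'$ in $T^\flat$ implies $u\xrightarrow{\lambda}u'$ in $U$ for some $u'$ with $|u'|=p'$.

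We write $\Gamma^\flat$ for the operator $\Gamma$ of $\mathcal R^\flat$.

**Lemma 5.4.** *If $U$ matches $T$, then $\Gamma^\flat(U)$ matches $\Gamma(T)$.*

*Proof.* We first deal with negative premisses. Suppose that $\sigma$ and $\varphi$ agree on the variables of a rule $r^h$. By Lemma 5.1, $|\varphi([\![t_j]\!]_{h_j})|=h_j\cdot\sigma(t_j)$. By Lemma 4.2 and the hypothesis, we obtain:

> **(N)** The negative premisses of $r$ hold in $T$ under $\sigma$ iff those of $r^h$ hold in $U$ under $\varphi$.

*Condition (a).* We use induction on derivations in $\Gamma^\flat(U)$. For a rule (3), apply the induction hypothesis and (W).

Suppose that the last step uses $r^h$ with substitution $\varphi$. Define $\sigma(z)=h_z^{-1}\cdot|\varphi(z)|$, so that $\sigma$ and $\varphi$ agree on all variables. By Lemma 5.1, $\mathrm{supp}(\sigma(s))\subseteq S$, and so $B\#\sigma(s)$.

For $i\in I$, the induction hypothesis and Lemma 5.1 give
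$$h_i\cdot\sigma(t_i)\xrightarrow{h_i*\ell_i}(h_i+\ell_i)\cdot\sigma(y_i)\quad\text{in }\Gamma(T)^\flat.$$
By Lemma 4.2, $\sigma(t_i)\xrightarrow{\ell_i}\sigma(y_i)$ is in $\Gamma(T)$. Together with (N), this shows that $r$ derives $\sigma(s)\xrightarrow{\ell}\sigma(t)$. By Lemma 4.2 again, $h\cdot\sigma(s)\xrightarrow{h*\ell}(h+\ell)\cdot\sigma(t)$. By Lemma 5.1, these two states are the denotations of the source and target of $r^h$ under $\varphi$.

*Condition (b).* For an ordinal $\alpha$, let $T_\alpha$ consist of the transitions of $\Gamma(T)$ that have a derivation of height less than $\alpha$. Each $T_\alpha$ is regular. We prove (b) for $T_\alpha$ and $\Gamma^\flat(U)$ by induction on $\alpha$, with a side induction on $u$. If $u=W_\iota(v)$, apply (W) to $T_\alpha$, then the side induction hypothesis to $v$, and then rule (3).

Now let $u=f'(u_1,\dots,u_n)$ and $p=|u|$. Suppose that $\uparrow^k\cdot\, p\xrightarrow{\ell}p'$ is in $T_\alpha$, where $(k,\ell)$ is a nameless label. Its derivation ends with a rule $r$ and a substitution $\sigma$, and the positive premisses lie in $T_\beta$ for some $\beta<\alpha$. Put
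$$S=\mathbb A\setminus(B\cup\underline k),\qquad Z=\mathrm{supp}(\uparrow^k\cdot\, p)\cup(\mathrm{supp}(\ell)\setminus\underline k).$$
We have $Z\subseteq S$, by $B\#\sigma(s)$, by (S3), and by $\mathrm{bn}(\ell)\subseteq\underline k$. Since $Z$ is finite, there is a bijection $h:S\to\mathbb A$ with $h(a)=a-k$ for all $a\in Z$. It is admissible for $r$, because $\mathrm{supp}(f)\subseteq Z$ and $\underline k\subseteq\mathrm{supp}(\ell)$.

We have $\mathrm{supp}(\ell)\setminus S=\underline k$, so $h+\ell$ is the identity on $Z\cup\underline k$. This set contains $\mathrm{supp}(\ell)$ and, by name preservation, $\mathrm{supp}(p')$. Therefore
$$h\cdot\sigma(s)=p,\qquad h*\ell=(k,\ell),\qquad(h+\ell)\cdot p'=p'.$$

By Lemma 2.1, the first equation gives $h\cdot f=f'$ and $h_{x_m}\cdot\sigma(x_m)=|u_m|$. So we set $\varphi(x_m)=u_m$, and $\varphi$ agrees with $\sigma$ on the $x_m$.

We extend $\varphi$ to the $y_i$ by well-founded recursion. Suppose that it agrees with $\sigma$ on the variables of $t_i$. By Lemmas 5.1 and 4.2,
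$$|\varphi([\![t_i]\!]_{h_i})|\xrightarrow{h_i*\ell_i}h_{y_i}\cdot\sigma(y_i)\quad\text{in }T_\beta^\flat.$$
The induction hypothesis for $\beta$ gives an $(h_i*\ell_i)$-successor of $\varphi([\![t_i]\!]_{h_i})$ in $\Gamma^\flat(U)$ that denotes $h_{y_i}\cdot\sigma(y_i)$. We take it as $\varphi(y_i)$.

All positive premisses of $r^h$ now hold under $\varphi$, and the negative ones hold by (N). So $r^h$ derives $u\xrightarrow{(k,\ell)}\varphi([\![t]\!]_{h+\ell})$. By Lemma 5.1, the target denotes $(h+\ell)\cdot p'=p'$. ∎

**Theorem 5.5** (Translation). *A name-preserving specification $\mathcal R$ is complete iff $\mathcal R^\flat$ is. In that case, every ground term $u$ of $\mathcal R^\flat$ is bisimilar to $|u|^\flat$.*

*Proof.* Let $K$ and $U$ be the least fixed points of $\Gamma\circ\Gamma$ and $\Gamma^\flat\circ\Gamma^\flat$. The empty relations match, and matching is preserved by unions. By Lemma 5.4, $U$ matches $K$, and $\Gamma^\flat(U)$ matches $\Gamma(K)$.

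If $\Gamma(K)=K$, then $U$ and $\Gamma^\flat(U)$ both match $K$. They therefore enable the same labels at every term, and $\Gamma^\flat$ depends on nothing else. Hence $\Gamma^\flat(U)=\Gamma^\flat(\Gamma^\flat(U))=U$.

Conversely, let $\Gamma^\flat(U)=U$. Since $|\cdot|$ is surjective, $K^\flat=\Gamma(K)^\flat$. A regular relation is determined by its nameless system, by Lemma 4.2 with $\mathrm{dom}(h)=\mathbb A\setminus\mathrm{bn}(\ell)$. So $K=\Gamma(K)$.

Finally, conditions (a) and (b) say that the graph of $|\cdot|$ is a bisimulation. ∎

## 6. Rule Formats for Nominal Specifications

A *format* is a class $\mathbb F$ of ordinary specifications. We apply a format to a nominal specification by ignoring its names.

**Definition 6.1** (Nominal format). The *erasure* of $\mathcal R$ is the ordinary specification obtained by deleting binders and the sets $B$, replacing each operator by its orbit, and replacing each action other than $\tau$ by a fixed label $\bullet$. We say that $\mathcal R$ is *in nominal $\mathbb F$* if its erasure is in $\mathbb F$ and only patience rules erase to patience rules.

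**Definition 6.2** (Stable format). Let $P$ and $P'$ be ordinary specifications. We say that $P'$ *decorates* $P$ if it consists of a transducer together with operators $f'$ and rules $r'$ that are assigned operators $\kappa(f')$ of the same arity and rules $\kappa(r')$ of $P$, such that:

1. $\kappa(r')$ is obtained from $r'$ by deleting transducer symbols, applying $\kappa$ to the other symbols, and replacing labels other than $\tau$ by labels other than $\tau$;
2. in $r'$, transducer symbols are applied only to variables, and occur neither in the source nor at the head of a premiss;
3. $r'$ is a patience rule if $\kappa(r')$ is, and $f'$ has a patience rule for an argument if $\kappa(f')$ has.

A format is *stable* if it contains every decoration of each of its members.

A semantics is a *precongruence* for $\mathcal R$ if $p_m\sqsubseteq q_m$ for all $m$ implies
$$f([\vec b_1]p_1,\dots,[\vec b_n]p_n)\sqsubseteq f([\vec b_1]q_1,\dots,[\vec b_n]q_n).$$

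**Theorem 6.3** (Transfer). *For a stable format $\mathbb F$ and a semantics $\sqsubseteq$, the following are equivalent.*

- *(i) $\sqsubseteq$ is a precongruence for every complete ordinary specification in $\mathbb F$.*
- *(ii) $\sqsubseteq$ is a precongruence for every complete, name-preserving specification in nominal $\mathbb F$.*

*Proof.* The erasure of an ordinary specification decorates that specification. So every member of $\mathbb F$ is in nominal $\mathbb F$, and (ii) implies (i).

Assume (i), and let $\mathcal R$ be as in (ii). We show that $\mathcal R^\flat$ decorates the erasure of $\mathcal R$. The transducer is formed by the $W_\iota$. The map $\kappa$ sends an operator to its orbit, and $r^h$ to the erasure of $r$. Conditions 1 and 2 hold by construction, since $h_i=h_z$ when $t_i$ is a variable $z$.

For condition 3, suppose that $r$ erases to a patience rule, so that $r$ is one. Then $h+\tau=h$ and $h_y=h_{x_m}=\vec b_m\triangleright h$. Thus no $W_\iota$ is inserted, and $r^h$ is a patience rule for $h\cdot f$. Moreover, every bijection $O\to\mathbb A$ is admissible for $r$, so $h\cdot f$ ranges over the whole orbit of $f$.

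Hence $\mathcal R^\flat\in\mathbb F$, and it is complete by Theorem 5.5. Let $p_m\sqsubseteq q_m$ for all $m$, and let $s=f([\vec b_1]x_1,\dots,[\vec b_n]x_n)$. Choose $u_m$ and $v_m$ with $|u_m|=p_m$ and $|v_m|=q_m$. By Theorem 5.5, $u_m\sqsubseteq v_m$. By (i), $s^\flat[\vec u/\vec x]\sqsubseteq s^\flat[\vec v/\vec x]$. By (2) and Theorem 5.5, these two terms are bisimilar to the nameless states of $s[\vec p/\vec x]$ and $s[\vec q/\vec x]$. ∎

### Instances

We recall the classical formats, restricted to pure ntyft rules.

A rule has *lookahead* if some $y_i$ occurs in the left-hand side of a premiss. A specification is in *tyft* format if it has no negative premisses, and in *ready simulation* format if it has no lookahead. It is in *GSOS* format if the left-hand side of every premiss is one of the $x_m$.

Several formats are relative to a choice of *liquid* argument positions. An occurrence of a variable in a term is liquid if all positions on the path to it are liquid. The *floating* variables of a rule are the $y_i$ and those $x_m$ that are liquid in the source. An occurrence is *propagated* if it lies in the target, or in some $t_i$ whose $y_i$ occurs in the target. Other occurrences in left-hand sides of premisses are *polled*. The following four formats forbid lookahead.

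- *Ready trace*: each floating variable has at most one propagated occurrence, which is liquid.
- *Readiness*: in addition, no floating variable has both a propagated and a polled occurrence.
- *Failure trace*: in addition, each floating variable has at most one polled occurrence, which is liquid and lies in a positive premiss.
- *RBB safe*: each rule is a patience rule for a liquid argument, or satisfies two conditions. First, floating variables have only liquid occurrences in the target. Second, a floating $x_m$ occurs in at most one premiss, and does so only if its argument has a patience rule and that premiss is $x_m\xrightarrow{\lambda}y$ with $\lambda\ne\tau$.

A GSOS specification without negative premisses is *simply BB cool* if no rule tests an argument twice, only patience rules have $\tau$-premisses, and every tested argument has a patience rule. It is *simply HB cool* if, in addition, every argument below which some $y_i$ occurs in a target has a patience rule. It is *simply DB cool* if it is simply BB cool and no rule has a tested $x_m$ in its target. It is *simply WB cool* if it is both.

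**Corollary 6.4.** *If a complete, name-preserving specification is in the nominal version of a format below, then the corresponding semantics are precongruences for it.*

| Format | Semantics | Ordinary theorem |
|---|---|---|
| ntyft | bisimilarity | [BG96] |
| tyft | $n$-nested simulation, $n\ge1$ | [GV92, AFV01] |
| ready simulation | ready simulation | [BFG04] |
| ready trace | ready traces | [BFG04] |
| readiness | ready pairs | [BFG04] |
| failure trace | failure traces, failures | [BFG04] |
| failure trace and tyft | traces | [BFG04] |
| simply BB, HB, DB, WB cool | branching, η-, delay, weak bisimilarity, respectively | [Blo95, Gla11] |
| RBB safe | rooted branching bisimilarity | [Fok00] |

*Proof.* The cited theorems state condition (i) of Theorem 6.3, so it remains to check stability. Let $P'$ decorate $P$. Declare an argument of $f'$ liquid iff that of $\kappa(f')$ is, and declare the arguments of transducer symbols liquid.

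Transducer rules meet all the conditions above. For any other rule $r'$, the variable occurrences correspond bijectively to those of $\kappa(r')$. By condition 1, the correspondence preserves being floating, liquid, propagated or polled. It also preserves the polarity of premisses and whether their label is $\tau$. By condition 2, a left-hand side is a variable in $r'$ iff it is one in $\kappa(r')$.

By conditions 1 and 3, $r'$ is a patience rule iff $\kappa(r')$ is, and $f'$ and $\kappa(f')$ have patience rules for the same arguments. Transducer symbols have patience rules. The definitions of the formats refer to nothing else. ∎

The proof uses condition 3 only for the last two rows. For the other rows, the clause on patience rules in Definition 6.1 can be dropped.

### Testing Power

A format is often justified by showing that its semantics is the coarsest one that its contexts preserve. This notion transfers as well. We say that a specification *contains* a transition system if the states of that system are constants whose rules are exactly its transitions, taken as axioms with $B=\mathrm{bn}(\ell)$.

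**Theorem 6.5.** *Let $\mathbb F$ be a stable format whose members are all complete, and which is closed under adding constants defined by axioms. Let $\le$ be a semantics, and let $p,q$ be states of an NTS $\mathcal K$. The following are equivalent.*

- *(i) $C[p]\le C[q]$ for every context $C$ of every name-preserving specification in nominal $\mathbb F$ that contains $\mathcal K$.*
- *(ii) $C[p^\flat]\le C[q^\flat]$ for every context $C$ of every ordinary specification in $\mathbb F$ that contains $\mathcal K^\flat$.*

The proof is in Appendix B. The hypotheses hold for GSOS, tyft and the cool formats. For instance, taking $\le$ to be completed trace inclusion shows that nominal and ordinary GSOS induce the same completed trace precongruence.

### Renamings

An input prefix applies a non-injective renaming to its argument, and scoped rules cannot express this. We add such operators as follows.

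Assume that each operator is a function symbol applied to a tuple of atoms. Write $p\{\rho\}$ for the capture-avoiding action of a finite renaming $\rho$. Some unary function symbols are declared to be *guards*, and these do not occur in rules. Their behaviour is given by an equivariant set $\Theta$ of triples $(g,\ell,\vec c)$ with $\ell\ne\tau$, $\mathrm{bn}(\ell)=\emptyset$ and $\vec c\subseteq\mathrm{supp}(g,\ell)$. Each triple yields the transitions
$$g([\vec b]p)\xrightarrow{\ell}p\{\vec c/\vec b\}.$$

We regard every nominal term headed by a guard as a constant, and its transitions as axioms with $B=\emptyset$. This gives a specification with the same nominal terms, to which Theorem 6.3 applies. The added axioms respect all formats of Corollary 6.4.

Write $p\sqsubseteq^{s}q$ if $p\{\rho\}\sqsubseteq q\{\rho\}$ for every $\rho$. We say that $\sqsubseteq$ *respects prefix sums* if $u\sqsubseteq v$ holds whenever the transitions of $u$ and $v$ can be listed as $u\xrightarrow{\lambda_j}u_j$ and $v\xrightarrow{\lambda_j}v_j$, with $\lambda_j\neq\tau$ and $u_j\sqsubseteq v_j$. All semantics of Corollary 6.4 have this property, directly by their definitions.

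**Theorem 6.6.** *If $\sqsubseteq$ respects prefix sums and is preserved by all operators other than guards, then $\sqsubseteq^s$ is preserved by all operators.*

*Proof.* Let $p_m\sqsubseteq^s q_m$ for all $m$. Applying a renaming to $f([\vec b_1]p_1,\dots)$ and $f([\vec b_1]q_1,\dots)$ gives terms with a common operator and common fresh binders, whose $m$th arguments are $p_m\{\rho_m\}$ and $q_m\{\rho_m\}$. Since $\sqsubseteq^s$ is closed under renamings, it suffices to show that $f([\vec b_1]p_1,\dots)\sqsubseteq f([\vec b_1]q_1,\dots)$.

If $f$ is not a guard, this holds by hypothesis. For a guard $g$, the nameless transitions of both $g([\vec b]p)$ and $g([\vec b]q)$ are indexed by the labels $(k,\ell)$ and lists $\vec c$ with $(\uparrow^k\cdot\, g,\ell,\vec c)\in\Theta$. Their targets are $p\{\theta\}$ and $q\{\theta\}$, where $\theta$ maps $\vec b$ to $\vec c$ and shifts the other atoms of $\mathrm{supp}(p,q)$ by $k$. These targets are related by $\sqsubseteq$, so the claim follows. ∎

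## 7. Modal Decomposition

Fokkink, van Glabbeek and de Wind [FGW06] proved the following for complete ordinary specifications in ready simulation format. For every term $u$ and infinitary Hennessy–Milner formula $\chi$, they construct from the rules a set $u^{-1}(\chi)$ of maps from variables to formulas. For every ground substitution $\varphi$, we have $\varphi(u)\models\chi$ iff some $\psi\in u^{-1}(\chi)$ satisfies $\varphi(x)\models\psi(x)$ for all variables $x$ of $u$.

**Theorem 7.1** (Decomposition). *Let $\mathcal R$ be complete, name-preserving and without lookahead. For every raw term $t$, formula $A$ and substitution $\sigma$,*
$$\sigma(t)\models A\quad\text{iff}\quad\exists\psi\in(t^\flat)^{-1}(A^\flat)\ \ \forall x\in\mathrm{var}(t).\ \ \sigma(x)^\flat\models\psi(x).$$
*There is also such a decomposition, independent of $\sigma$, that consists of formulas of [PBEGW21].*

*Proof.* The specification $\mathcal R^\flat$ is complete and has no lookahead. Choose $\varphi$ with $|\varphi(x)|=\sigma(x)$ for all $x$. By (2), Theorem 5.5 and Proposition 4.3, $\sigma(t)\models A$ iff $\varphi(t^\flat)\models A^\flat$. Since $\varphi(x)$ is bisimilar to $\sigma(x)^\flat$, the first claim follows from [FGW06].

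For the second claim, fix $\psi$, a variable $x$ and a finite set $N$ of atoms. Consider the states $p$ such that $(\pi\cdot p)^\flat\models\psi(x)$ for every $\pi$ that fixes $N$ pointwise. This set is supported by $N$, and it is closed under $\sim$ by Proposition 4.3. By Theorem 2.3, it is defined by a formula $\psi^N(x)$.

If $p\models\psi^N(x)$ then $p^\flat\models\psi(x)$, and the converse holds when $\mathrm{supp}(p)\subseteq N$. So the maps $\psi^N$, for all $\psi$ and $N$, form a decomposition. ∎

We thus have a sound and complete compositional proof rule: to prove $\sigma(t)\models A$, choose $\psi$ and prove $\psi(x)$ of each component $\sigma(x)$. Over the nameless logic, the decomposition is constructed from the rules. The passage back to the logic of [PBEGW21] uses its expressive completeness and is not syntactic.

## 8. Example of Application to the π-Calculus

The actions of the early π-calculus are $\tau$, $\bar ab$, $ab$ and $\bar a(\nu b)$, the last with $a\neq b$ and binding name $b$. Input is a guard, with $\mathit{in}_a([b]p)\xrightarrow{ac}p\{c/b\}$. The remaining rules are the usual ones [SW01], with bound names chosen fresh in the source. We omit symmetric rules, and $B=\mathrm{bn}(\ell)$, or $B=\emptyset$ if no $\ell$ occurs, unless stated otherwise.

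$$\frac{}{\mathit{tau}(x)\xrightarrow{\tau}x}\qquad\frac{}{\mathit{out}_{a,b}(x)\xrightarrow{\bar ab}x}\qquad\frac{x_1\xrightarrow{\ell}y}{x_1+x_2\xrightarrow{\ell}y}\qquad\frac{x_1\xrightarrow{\ell}y}{x_1|x_2\xrightarrow{\ell}y|x_2}$$

$$\frac{x_1\xrightarrow{\bar ab}y_1\quad x_2\xrightarrow{ab}y_2}{x_1|x_2\xrightarrow{\tau}y_1|y_2}\qquad\{b\}\vdash\frac{x_1\xrightarrow{\bar a(\nu b)}y_1\quad x_2\xrightarrow{ab}y_2}{x_1|x_2\xrightarrow{\tau}\mathit{new}([b](y_1|y_2))}$$

$$\{b\}\vdash\frac{x\xrightarrow{\bar ab}y}{\mathit{new}([b]x)\xrightarrow{\bar a(\nu b)}y}\qquad\{b\}\cup\mathrm{bn}(\ell)\vdash\frac{x\xrightarrow{\ell}y}{\mathit{new}([b]x)\xrightarrow{\ell}\mathit{new}([b]y)}\ (b\#\ell)$$

$$\frac{x\xrightarrow{\ell}y}{!x\xrightarrow{\ell}y\,|\,!x}\qquad\frac{x\xrightarrow{\ell}y}{\mathit{match}_{a,a}(x)\xrightarrow{\ell}y}\ (a\notin B)$$

Replication has two more rules. They are obtained from the two communication rules by putting $x$ for both $x_1$ and $x_2$, taking $!x$ as the source, and composing the target in parallel with $!x$.

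All these rules are scoped. In the rule that closes a scope, for example, $\mathrm{sc}_O(x_1)=O$ does not contain $b$, which gives (S2). Both $y_1$ and $y_2$ have scope $O\cup\{b\}$, so the target has scope $O$, which gives (S3). Name preservation follows by induction on derivations, together with the fact that the non-binding atoms of an output belong to the support of its source.

Declare the arguments of parallel composition and restriction liquid, and no others. The specification is then in the nominal tyft, failure trace and RBB safe formats. Without sum, replication and match it is simply WB cool. So Corollary 6.4 and Theorem 6.6 give the precongruence results for all the semantics in the table, with unrooted weak bisimilarities on that fragment. For bisimilarity, $\sim^s$ is the familiar early congruence.

New operators need only a syntactic check. Let $x_1\gg x_2$ broadcast the outputs of $x_1$ to a listener $x_2$, which must receive them if it can. For $\ell\in\{\bar ab,\bar a(\nu b)\}$ we take
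$$\frac{x_1\xrightarrow{\ell}y_1\quad x_2\xrightarrow{ab}y_2}{x_1\gg x_2\xrightarrow{\ell}y_1\gg y_2}\qquad\frac{x_1\xrightarrow{\ell}y_1\quad x_2\overset{ab}{\nrightarrow}}{x_1\gg x_2\xrightarrow{\ell}y_1\gg x_2}.$$
The second rule has a negative premiss about a name that may have just been extruded. The extended specification is scoped and name-preserving. Its translation is in GSOS format, so it is complete by Theorem 5.5. With both arguments of $\gg$ liquid, it is in nominal ready trace format. Hence the renaming closures of bisimilarity, ready similarity and ready trace inclusion are precongruences for it.

The π-calculus also shows that the decompositions of Theorem 7.1 cannot in general be given by finitely many schemas over atoms.

**Proposition 8.1.** *In every decomposition of $\neg\langle\tau\rangle\top$ through $x_1|x_2$ into formulas of [PBEGW21], the supports of the formulas have unbounded size. In particular, no such decomposition has finitely many orbits.*

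*Proof.* Take disjoint sets $X$ and $Y$ of $n+1$ atoms each. Let
$$p=\sum_{a\in X}\mathit{out}_{a,a}(\mathit{null}),\qquad q=\sum_{a\in Y}\mathit{in}_a([c]\mathit{null}).$$
Since $p|q$ has no $\tau$-transition, some $\psi$ in the decomposition has $p\models\psi(x_1)$ and $q\models\psi(x_2)$. If the support of $\psi(x_1)$ had at most $n$ atoms, we could choose $a\in X$ and $b\in Y$ outside it. Then $(a\,b)\cdot p\models\psi(x_1)$. But $((a\,b)\cdot p)\,|\,q$ has a $\tau$-transition, a contradiction. ∎

## 9. Related and Future Work

Our specifications follow those of Aceto et al. [AFGIO19], which build on Nominal SOS [CMRG12]. We add negative premisses, and we restrict freshness assertions and renamings. Requiring binders to be fresh in the source is a form of the variable convention studied in [UBN07].

The closest congruence formats are those of Ziegler, Miller and Palamidessi [ZMP06], for open bisimilarity, and of Fiore and Staton [FS09], for wide open bisimilarity. Bernstein [Ber98] and Middelburg [Mid01] give formats for strong bisimilarities of other languages with binders. Each of these works proves a congruence theorem for one equivalence. We know of no earlier format for trace, failure or weak semantics in the presence of scope opening, and of no earlier transfer theorem.

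Several ingredients of the translation have precedents for the π-calculus itself. Ferrari, Montanari and Quaglia [FMQ96] recast that calculus with explicit substitutions in order to apply ordinary SOS theory to it. Van Glabbeek [Gla22] studies its translation into variants of CCS. Shifting the passive component of a parallel composition is familiar from semantics based on de Bruijn indices [Hir97]. Separate transitions for the input of a fresh name appear in indexed transition systems [CS04] and in fresh-register automata [Tze11]. Our contribution is a translation that works for every scoped specification and keeps the shape of each rule.

Our results have three limits. First, we assume name preservation, which [PBEGW21] does not, and Lemma 4.2 depends on it. Second, non-injective renamings are applied only by guards. We therefore do not cover open bisimilarity, and the theorems of [ZMP06, FS09] are not special cases of ours. Third, one nominal transition usually has many derivations in $\mathcal R^\flat$, with different targets that denote the same term. Formats for determinism and bounded nondeterminism, also on the agenda of [AFGIO19], therefore do not transfer through this translation. Removing these limits is left for future work.

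## References

- **[AFGIO19]** L. Aceto, I. Fábregas, Á. García-Pérez, A. Ingólfsdóttir, Y. Ortega-Mallén. Rule formats for nominal process calculi. *LMCS* 15(4), 2019.
- **[AFV01]** L. Aceto, W. Fokkink, C. Verhoef. Structural operational semantics. In *Handbook of Process Algebra*, 2001.
- **[Ber98]** K. Bernstein. A congruence theorem for structured operational semantics of higher-order languages. *LICS*, 1998.
- **[BFG04]** B. Bloom, W. Fokkink, R. van Glabbeek. Precongruence formats for decorated trace semantics. *ACM TOCL* 5(1), 2004.
- **[BG96]** R. Bol, J. F. Groote. The meaning of negative premises in transition system specifications. *JACM* 43(5), 1996.
- **[Blo95]** B. Bloom. Structural operational semantics for weak bisimulations. *TCS* 146, 1995.
- **[CMRG12]** M. Cimini, M. R. Mousavi, M. Reniers, M. Gabbay. Nominal SOS. *ENTCS* 286, 2012.
- **[CS04]** G. L. Cattani, P. Sewell. Models for name-passing processes: interleaving and causal. *Inf. Comput.* 190(2), 2004.
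- **[FGW06]** W. Fokkink, R. van Glabbeek, P. de Wind. Compositionality of Hennessy–Milner logic by structural operational semantics. *TCS* 354(3), 2006.
- **[FMQ96]** G. Ferrari, U. Montanari, P. Quaglia. A π-calculus with explicit substitutions. *TCS* 168(1), 1996.
- **[Fok00]** W. Fokkink. Rooted branching bisimulation as a congruence. *JCSS* 60(1), 2000.
- **[FS09]** M. Fiore, S. Staton. A congruence rule format for name-passing process calculi. *Inf. Comput.* 207(2), 2009.
- **[Gla04]** R. van Glabbeek. The meaning of negative premises in transition system specifications II. *JLAP* 60–61, 2004.
- **[Gla11]** R. van Glabbeek. On cool congruence formats for weak bisimulations. *TCS* 412(28), 2011.
- **[Gla22]** R. van Glabbeek. Comparing the expressiveness of the π-calculus and CCS. *ESOP*, 2022.
- **[GV92]** J. F. Groote, F. Vaandrager. Structured operational semantics and bisimulation as a congruence. *Inf. Comput.* 100(2), 1992.
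- **[Hir97]** D. Hirschkoff. A full formalisation of π-calculus theory in the calculus of constructions. *TPHOLs*, 1997.
- **[Mid01]** C. A. Middelburg. Variable binding operators in transition system specifications. *JLAP* 47(1), 2001.
- **[PBEGW21]** J. Parrow, J. Borgström, L.-H. Eriksson, R. Forsberg Gutkovas, T. Weber. Modal logics for nominal transition systems. *LMCS* 17(1), 2021.
- **[Pit13]** A. M. Pitts. *Nominal Sets*. Cambridge University Press, 2013.
- **[SW01]** D. Sangiorgi, D. Walker. *The π-Calculus: A Theory of Mobile Processes*. Cambridge University Press, 2001.
- **[Tze11]** N. Tzevelekos. Fresh-register automata. *POPL*, 2011.
- **[UBN07]** C. Urban, S. Berghofer, M. Norrish. Barendregt's variable convention in rule inductions. *CADE*, 2007.
- **[ZMP06]** A. Ziegler, D. Miller, C. Palamidessi. A congruence format for name-passing calculi. *ENTCS* 156(1), 2006.

## Appendix A. Nameless Transition Systems

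*Proof of Proposition 4.5.* We define two transducers, with operators $M_g$ and $M'_g$ indexed by the numberings $g$ with a finite domain $N$.

For each $\ell$ with $\mathrm{bn}(\ell)\cap N=\emptyset$, choose a full numbering $h\supseteq g$ with domain $\mathbb A\setminus\mathrm{bn}(\ell)$. Let $g'$ be the restriction of $h+\ell$ to $N\cup\mathrm{supp}(\ell)$, and take the rule
$$\frac{x\xrightarrow{h*\ell}y}{M_g(x)\xrightarrow{\ell}M_{g'}(y)}.$$
By Lemma 4.2, the pairs consisting of $(N,p)$ and $M_g((g\cdot p)^\flat)$ form a bisimulation.

For each nameless label $(k,\ell)$, choose a finite permutation $\pi$ that extends $\uparrow^k\circ\, g$. Put $\ell_0=\pi^{-1}\cdot\ell$, let $g'$ be the restriction of $\pi$ to $N\cup\mathrm{supp}(\ell_0)$, and take the rule
$$\frac{x\xrightarrow{\ell_0}y}{M'_g(x)\xrightarrow{(k,\ell)}M'_{g'}(y)}.$$
Here $\mathrm{bn}(\ell_0)\cap N=\emptyset$, because $\mathrm{bn}(\ell)\subseteq\underline k$. Also $\uparrow^k\cdot\, g\cdot p=\pi\cdot p$ whenever $\mathrm{supp}(p)\subseteq N$. By equivariance and name preservation, the pairs consisting of $(g\cdot p)^\flat$ and $M'_g((N,p))$ form a bisimulation.

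In both cases, the rule for $\tau$ is the patience rule. Taking $g$ to be the identity on $N$ gives the two implications. ∎

## Appendix B. Rule Formats for Nominal Specifications

*Proof of Theorem 6.5.* Assume (ii), and let $\mathcal R$ be as in (i). By the proof of Theorem 6.3, $\mathcal R^\flat\in\mathbb F$, so $\mathcal R^\flat$ and $\mathcal R$ are complete. The axioms for $\mathcal K$ translate to the transitions of $\mathcal K^\flat$, so $\mathcal R^\flat$ contains $\mathcal K^\flat$. By (2) and Theorem 5.5, $C[p]^\flat$ is bisimilar to $C^\flat[p^\flat]$, and likewise for $q$. Hence (i) holds.

Assume (i), and let $P\in\mathbb F$ contain $\mathcal K^\flat$. We regard the operators and labels of $P$ as having empty support. We form $\mathcal R$ by adding to $P$ a disjoint copy of $\mathcal K$, and equivariant operators $G_n$ of arity $(n)$ for all $n\geq 0$. For every $n$ and every nameless label $(k,\ell)$ of $\mathcal K$, let $m\ge n$ be least with $\mathrm{supp}(\ell)\subseteq\underline{k+m}$. We add all permuted copies of the rule
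$$\underline{k+m}\ \vdash\ \frac{x\xrightarrow{\ell}y}{G_n([k,\dots,k+n-1]x)\xrightarrow{(k,\ell)}G_{k+m}([\underline{k+m}]y)}.$$
The label of the conclusion has empty support, and the target binds all new atoms. So the rule is scoped, and induction on derivations shows that $\mathcal R$ is name-preserving.

For $\ell=\tau$ this is a patience rule, so the $G_n$ erase to a transducer. Apart from the constants for $\mathcal K$, the erasure of $\mathcal R$ therefore decorates $P$. Thus $\mathcal R$ is in nominal $\mathbb F$, and it is complete as in the first paragraph.

Ground terms of $P$ have the same transitions in $\mathcal R$ as in $P$. Indeed, only rules of $P$ apply to them. By well-foundedness of the premisses and induction on derivations, every variable of such a rule is instantiated by a term of $P$. This holds at each stage of the iteration in Definition 3.4.

Let $r$ be a state of $\mathcal K$ with $\mathrm{supp}(r)\subseteq\underline n$. The term $G_n([\underline n]r)$ has empty support, so it equals $G_n([k,\dots,k+n-1]\uparrow^k\cdot\, r)$. By the displayed rule, its $(k,\ell)$-successors are the terms $G_{k+m}([\underline{k+m}]r')$ with $\uparrow^k\cdot\, r\xrightarrow{\ell}r'$. These again have empty support, so permuted copies of the rule yield nothing more. Hence $G_n([\underline n]r)$ is bisimilar to the constant $r^\flat$ of $P$.

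By the first row of Corollary 6.4, bisimilarity is a congruence for $\mathcal R$. Let $C$ be a context of $P$, and choose $n$ with $\mathrm{supp}(p,q)\subseteq\underline n$. Then $C[G_n([\underline n]p)]$ is bisimilar to $C[p^\flat]$, and likewise for $q$. Applying (i) to the context $C[G_n([\underline n]x)]$ gives $C[p^\flat]\le C[q^\flat]$. ∎
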